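# Tangent cones of the adapted Wasserstein space at arbitrary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acciaio, Bartl, Grass, Hou and Pammer computed the tangent cones of the finite-dimensional space of Gaussian processes under the adapted Wasserstein distance. We remove the Gaussian assumption from both the base point and the directions. At every square-integrable process, the tangent cone is a quotient of a closed linear space. This space is the sum of the closure of the gradients of smooth adapted functionals and a part cut out by conditional linear constraints. The cone is a Hilbert space exactly when all optimal transports from the process are maps. We compute it explicitly at all Gaussian processes and at nondegenerate $C^{1,1}$ transforms of white noise. We also show that, unlike in the Gaussian theory, the regular points are not geodesically convex once there are two time steps.

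## 1. Introduction

### 1.1 Known results

Let $(\mathrm{FP}_2,\mathcal{AW})$ be the quadratic adapted Wasserstein space of $\mathbb R^d$-valued processes with $T$ time steps [4]. It has non-negative Alexandrov curvature [1, Thm 2.2], so it has a tangent cone at each point.

The main results of [1] concern the subspace of Gaussian processes $LG$, where $G$ is white noise and $L$ is block lower triangular. The tangent cone *of that subspace* at $L$ is
$$\{M:\ (L^\top M)_{t,t}\text{ is symmetric for all }t\}\tag{1}$$
modulo the stabiliser of $L$. The regular points, where this cone is linear, form a geodesically convex set [1, Thms 1.7, 1.12].

For $T=1$ the full space is well understood.

- The tangent cone and its linear operations are due to Ambrosio–Gigli–Savaré and Gigli [2, 7].
- Gigli [8] characterised the points where it is a Hilbert space.
- Lott [11] and Aussedat [3] described its mass-splitting part.
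- Juillet [10] showed that regular measures need not form a geodesically convex set.

For $T\ge2$, Beiglböck, Pammer and Schrott [5] characterise optimal couplings by convex potentials. They construct transport-regular laws on iterated Wasserstein spaces, and note that an absolutely continuous process need not be transport regular. Pinzi and Savaré [12] study the tangent bundle of $\mathcal P_2(\mathcal P_2(\mathbb R^d))$ through cylinder functions. Vauthier [13] develops velocity plans and geodesics on iterated Wasserstein spaces. A formal tangent space for $T=2$ is proposed in [14]. To my knowledge, the structure of the metric tangent cones of $\mathrm{FP}_2$ has not been determined for $T\geq 2$, even at Gaussian processes.

### 1.2 Notation

We work on the probability space generated by independent uniform variables $U_{t,i}$, where $1\le t\le T$ and $i$ ranges over an uncountable set. Let $\mathcal F_t=\sigma(U_{s,i}:s\le t)$, with $\mathcal F_0$ trivial. Countably many random variables with Polish values involve only countably many indices $i$. An unused index supplies *fresh noise*.

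Let $H$ be the Hilbert space of adapted square-integrable $\mathbb R^d$-valued processes, with $\langle X,Y\rangle=\mathbb E[X\cdot Y]$. We write $ye_t$ for the path equal to $y$ at time $t$ and zero at other times. A map between path spaces is *causal* if it is Borel and its $t$-th component depends only on the first $t$ coordinates.

The *information process* of an adapted process $X$ is defined by
$$\hat X_T=X_T,\qquad \hat X_t=\big(X_t,\operatorname{Law}(\hat X_{t+1}\mid\mathcal F_t)\big).$$
Its *adapted law* is $[X]=\operatorname{Law}(\hat X_1)$, and $X\sim X'$ means $[X]=[X']$. Then $\mathrm{FP}_2=H/{\sim}$ and
$$\mathcal{AW}(X,Y)=\min\{\|X'-Y'\|:X'\sim X,\ Y'\sim Y\};$$
see [4] and [1, §2]. A pair $(X,Y)$ is *optimal* if $\|X-Y\|=\mathcal{AW}(X,Y)$.

The tangent cone $\mathbf T_{[X]}$ is the metric completion of the set of germs of constant-speed geodesics from $[X]$, under the pseudometric $\lim_{\varepsilon\downarrow0}\mathcal{AW}(\gamma(\varepsilon),\eta(\varepsilon))/\varepsilon$. By the law of cosines, this agrees with the definition by angles in [1].

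Fix $X\in H$. Write $V\sim_X W$ if $(X,V)\sim(X,W)$, and set
$$d_X(V,W)=\inf_{W'\sim_XW}\|V-W'\|,\qquad \Pi V=\mathbb E[V\mid\hat X],\qquad \mathcal F_t^-=\mathcal F_{t-1}\vee\sigma(\hat X_t).$$
Define also
$$\mathcal N(X)=\{V\in H:(X,X+\varepsilon V)\text{ is optimal for some }\varepsilon>0\},$$
$$\mathcal V(X)=\overline{\mathcal N(X)},\qquad \mathcal S(X)=\mathcal V(X)\cap\ker\Pi.$$

We use a smooth version of the adapted functions of Hoover and Keisler [9]. For $t=T,\dots,0$, the class $\mathcal E_t$ of maps $A:H\to L^2(\mathcal F_t)$, together with gradients $\nabla A:H\to H$, is generated by three rules.

- **(E1)** For $t\ge1$ and $y\in\mathbb R^d$: $A(X)=y\cdot X_t$ and $\nabla A=ye_t$.
- **(E2)** For $B\in\mathcal E_{t+1}$: $A=\mathbb E[B\mid\mathcal F_t]$ and $\nabla A=\nabla B$.
- **(E3)** For $A_1,\dots,A_m\in\mathcal E_t$ and smooth $\varphi$ with bounded first and second derivatives: $A=\varphi(A_1,\dots,A_m)$ and $\nabla A=\sum_i\partial_i\varphi(A_1,\dots,A_m)\nabla A_i$.

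Let $\operatorname{Grad}(X)$ be the closure of the linear space $\{\nabla F(X):F\in\mathcal E_0\}$.

### 1.3 New results

**Theorem A.** *Let $d,T\ge1$ and let $X\in H$ be arbitrary.*

**(a)** *$\mathcal V(X)$ is a closed linear subspace of $H$, and $\mathbf T_{[X]}$ is isometric to $(\mathcal V(X)/{\sim_X},d_X)$. A vector $V\in\mathcal N(X)$ corresponds to the geodesic $u\mapsto[X+uV]$.*

**(b)** *There are closed subspaces $\mathcal K_1,\dots,\mathcal K_T$ of $\Pi H$ such that $V\in H$ lies in $\mathcal V(X)$ if and only if $\Pi V\in\operatorname{Grad}(X)$ and*
$$\mathbb E[K\cdot V\mid\mathcal F_t]\ \text{ is }\mathcal F_t^-\text{-measurable for all }t\text{ and all }K\in\mathcal K_t .$$

**(c)** *$\mathbf T_{[X]}$ is the metric product of the Hilbert space $\operatorname{Grad}(X)$ and the cone $\mathcal S(X)/{\sim_X}$. In the second factor, all angles at the tip are at most $\pi/2$.*

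**(d)** *The following are equivalent, and we then call $X$ **regular**.*

1. *$\mathbf T_{[X]}$ is isometric to a Hilbert space.*
2. *$\mathcal V(X)=\operatorname{Grad}(X)$.*
3. *Whenever $(X,Y)$ is optimal, $Y$ is a causal function of $\hat X$.*
4. *Every adapted law has exactly one representative in $H$ nearest to $X$.*

A *white noise* is a process $G\in H$ such that each $G_t$ is standard Gaussian and independent of $\mathcal F_{t-1}$. Let $\Phi:\mathbb R^{dT}\to\mathbb R^{dT}$ be causal, $C^1$ and Lipschitz. The adjoint of the operator $\xi\mapsto D\Phi(G)\xi$ on $H$ is
$$(\Lambda V)_t=\sum_{s\ge t}\mathbb E\big[\partial_t\Phi_s(G)^\top V_s\mid\mathcal F_t\big].$$
Let $\mathcal W\subset H$ be the closed span of the processes $a\,\nabla\varphi(G_t)e_t$, with $1\le t\le T$, $a\in L^\infty(\mathcal F_{t-1})$ and $\varphi\in C_c^\infty(\mathbb R^d)$.

**Theorem B.** *Let $X=\Phi(G)$, where $\Phi$ is either affine of any rank, or bi-Lipschitz with Lipschitz derivative. Then*
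$$\mathcal V(X)=\{V\in H:\Lambda V\in\mathcal W\}.$$
*If $T\ge2$, no such $X$ is regular.*

For $X=LG$ and a linear direction $V=MG$, we have $(\Lambda V)_t=\sum_{s\le t}(L^\top M)_{t,s}G_s$. This is a gradient in $G_t$ exactly when $(L^\top M)_{t,t}$ is symmetric. So (1) is the finite-dimensional linear slice of Theorem B. The theorem also covers nonlinear autoregressions $X_t=f_t(X_{<t})+\sigma_tG_t$ with $\sigma_t$ invertible and $Df_t$ bounded and Lipschitz.

**Theorem C.** *Let $T\ge2$ and $d\ge1$. There is a causal $\frac13$-Lipschitz map $v$, of class $C^{1,\alpha}$ for every $\alpha<1$, such that*
$$u\mapsto[G+uv(G)],\qquad -1\le u\le1,$$
*is the unique geodesic between its endpoints, and all its points except the midpoint are regular.*

So the tangent-cone theorem of [1] extends to all processes, while its convexity theorem does not. Theorem C also shows that $C^{1,1}$ cannot be weakened to $C^{1,\alpha}$ in Theorem B.

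The quotient description in A(a) follows the classical scheme of [2, §12.4]; compare [13]. The new content for $T\ge2$ is the linearity and description of $\mathcal V(X)$, parts (c) and (d), and Theorems B and C. For general $X$ we do not identify the spaces $\mathcal K_t$ with tangent spaces of surfaces, as [3] does for $T=1$.

## 2. Preliminaries

We use the following results of [4], for Euclidean state spaces of any dimension.

- $\mathcal{AW}$ is the iterated $W_2$-distance between adapted laws. In particular, $\mathrm{FP}_2$ is complete, and processes whose information process takes finitely many values are dense.
- A set of adapted laws is relatively compact if the corresponding ordinary laws are relatively compact for $W_2$.

### 2.1 Transfer and compactness

An adapted process $Z$ with Polish values is *self-aware* if $\operatorname{Law}(Z_t\mid\mathcal F_{t-1})$ is a function of $Z_{<t}$ for each $t$. The process $\hat X$ is self-aware, and $[X]$ determines its law. Backward induction on $t$ gives the following principle.

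**(P)** If $Z,Z'$ are self-aware with the same law and $\Phi$ is causal, there is a single causal $\Psi$ with $\widehat{\Phi(Z)}=\Psi(Z)$ and $\widehat{\Phi(Z')}=\Psi(Z')$. In particular, $\Phi(Z)\sim\Phi(Z')$.

Hence causal maps preserve $\sim$, and $(X,V)\sim(X',V')$ implies $(\hat X,V)\sim(\hat X',V')$. White noises form a single $\sim$-class.

Let $\mathbb S=\mathbb R/\mathbb Z$. An *$X$-noise* is an adapted process $U$ such that each $U_t$ is uniform on $\mathbb S$ and independent of $\mathcal F_t^-$. Fresh noise is an example. For any $X$-noise, $(\hat X,U)$ is self-aware with law $\operatorname{Law}(\hat X)\otimes\mathrm{Leb}$.

The next lemma is a form of the saturation property of [9].

**Lemma 1 (transfer).** *For adapted processes $X,Y$ there is a causal map $y$ such that $(X',y(\hat X',U))\sim(X,Y)$ for every $X'\sim X$ and every $X'$-noise $U$.*

*Proof.* Let $Z=\widehat{(X,Y)}$. By (P), $\hat X$ is a causal function of $Z$, so $(\hat X,Z)$ is self-aware. Choose Borel maps $r_t$ such that $r_t(\hat X_{\le t},Z_{<t},\cdot)$ sends Lebesgue measure to $\operatorname{Law}(Z_t\mid\hat X_{\le t},Z_{<t})$. Define recursively $Z'_t=r_t(\hat X'_{\le t},Z'_{<t},U_t)$. Then $(\hat X',Z')$ is self-aware, with the same initial law and transition kernels as $(\hat X,Z)$. Apply (P). ∎

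In particular, $\mathcal{AW}(X,Y)=\min_{Y'\sim Y}\|X-Y'\|$.

**Lemma 2.** *Let $Z$ be a finite tuple of elements of $H$, and suppose that $[Y_n]$ converges. Along a subsequence, $[Z,Y_n]\to[Z,Y]$ for some $Y\in H$. If $Z=X$, then also $\Pi Y_n\to\Pi Y$ weakly.*

*Proof.* The joint laws are relatively compact because their marginals are. So a subsequence of $[Z,Y_n]$ converges. The limit has first marginal $[Z]$, and Lemma 1 provides $Y$.

If $Z=X$, choose $(X'_n,Y'_n)\sim(X,Y_n)$ converging to $(X,Y)$ in $L^2$. The iterated Wasserstein distance between $\hat X'_{n,t}$ and $\hat X_t$ is at most $\mathbb E[|X'_n-X|^2\mid\mathcal F_t]^{1/2}$. Thus $\hat X'_n\to\hat X$ in probability. For bounded continuous $w$,
$$\mathbb E[w(\hat X)\cdot Y_n]=\mathbb E[w(\hat X'_n)\cdot Y'_n]\to\mathbb E[w(\hat X)\cdot Y].$$
Such $w$ are dense in $L^2(\operatorname{Law}\hat X)$, and $(Y_n)$ is bounded. ∎

By Lemma 1, $d_X$ is a pseudometric. By Lemma 2 with $Z=(X,V)$, its infimum is attained. So $d_X$ is a metric on $H/{\sim_X}$.

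Call a subset of $H$ *invariant* if it is a union of $\sim_X$-classes. By transfer, the closure and the orthogonal complement of an invariant set are invariant. The quotient of a closed invariant set is complete: a sequence with summable $d_X$-increments has representatives with summable increments in $H$.

### 2.2 Projections

For $0\le t\le T$ put $\Pi_t=\mathbb E[\,\cdot\mid\mathcal F_t\vee\sigma(\hat X)]$, and for $t\geq1$ put $\Delta_t=\Pi_t-\Pi_{t-1}$. Thus $\Pi_0=\Pi$ and $\Pi_T=I$.

Let $V\in H$ and $Z=\widehat{(X,V)}$. For $s\le t$ we have $\Pi_tV_s=V_s$. For $s>t$, self-awareness of $Z$ and then of $\hat X$ gives
$$\Pi_tV_s=\mathbb E[V_s\mid Z_{\le t},\hat X]=\mathbb E[V_s\mid Z_{\le t},\hat X_{\le s}].$$
So each $\Pi_t$ is an orthogonal projection of $H$, and $\Pi H$ consists of the square-integrable causal functions of $\hat X$. Moreover,
$$V\sim_XV'\quad\Longrightarrow\quad \Pi V=\Pi V'\ \text{ and }\ (\Pi_tV)_{t=0}^T\sim_X(\Pi_tV')_{t=0}^T.\tag{2}$$

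By Lemma 1, each $\sim_X$-class contains an element in *standard form* $V=v(\hat X,U)$, with $v$ causal and $U$ an $X$-noise. For such $V$ and $\theta\in\mathbb S^T$, let $V^\theta=v(\hat X,U+\theta)$. The map $\theta\mapsto V^\theta$ is continuous into $H$, and
$$V^\theta\sim_XV,\qquad \Pi_tV=\int V^{(0,\dots,0,\theta_{t+1},\dots,\theta_T)}\,d\theta_{t+1}\cdots d\theta_T.\tag{3}$$
By (2) and (3), each $\Pi_t$ preserves every closed convex invariant set.

## 3. Geodesics and angles

Expanding squares shows that $(X,X+\varepsilon V)$ is optimal if and only if
$$\langle V,X'-X\rangle\le C\|X'-X\|^2\quad\text{for all }X'\sim X,\tag{4}$$
with $C=1/(2\varepsilon)$. Thus $\mathcal N(X)$ is the set of $V$ satisfying (4) for some $C$. It is an invariant convex cone, and so is $\mathcal V(X)$.

**Lemma 3.**

*(i) If $(X,X+2V)$ is optimal, then every optimal pair $(X',Y')$ with $X'\sim X$ and $Y'\sim X+V$ satisfies $(X',Y')\sim(X,X+V)$.*

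*(ii) The constant-speed geodesics $\gamma:[0,1]\to\mathrm{FP}_2$ from $[X]$ are exactly the curves $[X+uV]$ with $(X,X+V)$ optimal.*

Part (ii) is [1, Lemma 2.3]; we include a short proof.

*Proof.* (i) By transfer, assume $Y'=X+V$. By (4) with $C=\frac14$,
$$\|X+V-X'\|^2\ge\|V\|^2+\tfrac12\|X'-X\|^2.$$
Optimality of $(X',Y')$ forces $X'=X$.

(ii) These curves are geodesics by the triangle inequality. Conversely, let $\gamma$ be a geodesic and fix $u\in(0,1)$. Starting from $X$, choose successively nearest representatives of $\gamma$ at the times $u,\frac12,1$, taken in increasing order. The resulting polygon in $H$ has length $\mathcal{AW}(\gamma(0),\gamma(1))$. It is therefore a segment from $X$ to some $X+V$, the pair $(X,X+V)$ is optimal, and
$$\gamma(u)=[X+uV],\qquad\gamma(\tfrac12)=[X+V/2].$$
By (i), $[X,V]$ does not depend on $u$. ∎

**Lemma 4.** *For $V,W\in\mathcal N(X)$,*
$$\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\mathcal{AW}(X+\varepsilon V,X+\varepsilon W)=d_X(V,W).$$

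*Proof.* The quotient is at most $d_X(V,W)$ for every $\varepsilon$.

For the lower bound, choose $(X_\varepsilon,W_\varepsilon)\sim(X,W)$ such that $(X+\varepsilon V,X_\varepsilon+\varepsilon W_\varepsilon)$ is optimal. Put $D=X_\varepsilon-X$. Applying (4) at $X$ and at $X_\varepsilon$ gives
$$\langle V,D\rangle\le C\|D\|^2,\qquad\langle W_\varepsilon,-D\rangle\le C\|D\|^2,$$
with $C$ independent of $\varepsilon$. Hence
$$\mathcal{AW}^2(X+\varepsilon V,X+\varepsilon W)=\|\varepsilon(V-W_\varepsilon)-D\|^2\ge\varepsilon^2\|V-W_\varepsilon\|^2+(1-4C\varepsilon)\|D\|^2.$$
So $D\to0$, and therefore $[X,W_\varepsilon]\to[X,W]$. By Lemma 2, every sequence $\varepsilon\downarrow0$ has a subsequence along which $[X,V,W_\varepsilon]\to[X,V,W']$. Then $W'\sim_XW$, and $\|V-W_\varepsilon\|\to\|V-W'\|\ge d_X(V,W)$. ∎

Lemmas 3 and 4, with the completeness of $\mathcal V(X)/{\sim_X}$, prove the isometry in Theorem A(a).

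## 4. Gradients and linearity

Induction over (E1)–(E3), using Taylor's formula for (E3), shows the following for $A\in\mathcal E_t$.

- $A(X)$ is a fixed function of $\hat X_t$, where $\hat X_0:=[X]$.
- $\nabla A(X)$ is a bounded element of $\Pi H$ that vanishes before time $t$.
- $A:H\to L^2$ is Lipschitz, and
$$\mathbb E\Big|A(X')-A(X)-\mathbb E[\nabla A(X)\cdot(X'-X)\mid\mathcal F_t]\Big|\le C\|X'-X\|^2.$$

For $F\in\mathcal E_0$ and $X'\sim X$ we have $F(X')=F(X)$, so $\nabla F(X)$ satisfies (4). Hence
$$\operatorname{Grad}(X)\subset\mathcal V(X)\cap\Pi H.\tag{5}$$

The converse is the main step. We use the entropic regularisation of adapted transport (compare [6]), and show that its gradient can be approximated within the rules (E1)–(E3).

**Lemma 5.** *Let $Y\in H$ be such that $\hat Y$ takes finitely many values, and let $\delta>0$. There is $\tilde Y\sim Y$ with $\Pi\tilde Y\in\operatorname{Grad}(X)$ and $\langle X,\tilde Y\rangle\ge\langle X,Y\rangle-\delta$.*

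*Proof.* Let $\mathcal A_t$ be the closure of $\{(A(X),\nabla A(X)):A\in\mathcal E_t\}$ in $L^2\times H$. Rules (E2) and (E3) extend to these closures by dominated convergence. First components of elements of $\mathcal A_t$ are $\sigma(\hat X_t)$-measurable.

The values of $\hat Y_{\le t}$ with positive probability are the depth-$t$ nodes of a finite tree with root $o$. A node $n\neq o$ of depth $t$ carries a value $y_n$ of $Y_t$. On the event that $Y$ visits $n$, it moves to a child $j$ with $\mathcal F_t$-conditional probability equal to a constant $q_j>0$.

*Step 1: a backward recursion.* Fix $\varepsilon>0$. For each node $n$ of depth $t$ we construct $(A_n,D_n)\in\mathcal A_t$ with $D_n$ bounded. At a leaf, take $(y_n\cdot X_T,y_ne_T)$.

Let $n$ have depth $t<T$, and let $j$ range over its children. For $\psi$ in the hyperplane $\Psi=\{\psi:\sum_jq_j\psi_j=0\}$, put
$$\ell(\psi)=\varepsilon\log\sum_je^{(A_j-\psi_j)/\varepsilon},\qquad \sigma_j(\psi)=e^{(A_j-\psi_j-\ell(\psi))/\varepsilon},$$
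$$J(\psi)=\mathbb E[\ell(\psi)\mid\mathcal F_t],\qquad\Gamma(\psi)=\sum_j\sigma_j(\psi)D_j.$$
By (E3) and (E2), $(J(\psi),\Gamma(\psi))\in\mathcal A_t$ for each deterministic $\psi$.

Compute $J$ with the conditional law of $(A_j)_j$ given $\mathcal F_t$, which is a function of $\hat X_t$. Almost surely, $J$ is $C^1$ and strictly convex on $\Psi$. It is coercive there, because $J(\psi)\ge\max_j(\mathbb E[A_j\mid\mathcal F_t]-\psi_j)$. So it has a unique minimiser $\psi^*$, which is a measurable function of $\hat X_t$. Comparison with $J(0)$ shows that $\psi^*\in L^2$. Since $\sum_j\sigma_j=1$, the first-order condition is
$$\mathbb E[\sigma_j(\psi^*)\mid\mathcal F_t]=q_j.\tag{6}$$

We claim that $(J(\psi^*),\Gamma(\psi^*))\in\mathcal A_t$. Take a dense sequence $(\psi^k)$ in $\Psi$ and set
$$J_m=-\frac1m\log\sum_{k\le m}e^{-mJ(\psi^k)},\qquad\lambda^m_k=e^{-m(J(\psi^k)-J_m)}.$$
The weights $\lambda_1^m,\dots,\lambda_m^m$ sum to one. By (E3),
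$$\Big(J_m,\ \sum_{k\le m}\lambda_k^m\Gamma(\psi^k)\Big)\in\mathcal A_t.$$

We have $0\le\min_{k\le m}J(\psi^k)-J_m\le(\log m)/m$. So $J_m\to J(\psi^*)$ almost surely. The convergence also holds in $L^2$, since
$$\sum_jq_j\mathbb E[A_j\mid\mathcal F_t]-1\le J_m\le J(\psi^1).$$

For $\eta>0$ and large $m$, the indices with $J(\psi^k)>J(\psi^*)+\eta$ have total weight at most $me^{-m\eta/2}$. The weights therefore concentrate at $\psi^*$ almost surely. As $\Gamma$ is bounded and continuous in $\psi$, we get $\sum_k\lambda^m_k\Gamma(\psi^k)\to\Gamma(\psi^*)$ in $H$. This proves the claim.

Now set
$$A_n=y_n\cdot X_t+J(\psi^*),\qquad D_n=y_ne_t+\Gamma(\psi^*),\qquad\sigma_j=\sigma_j(\psi^*),$$
omitting the terms with $y_n$ at the root. In particular, $D_o\in\operatorname{Grad}(X)$.

*Step 2: the process $\tilde Y$.* Using fresh noise, construct an adapted path $\nu$ in the tree that moves to the child $j$ with probability $\sigma_j$. Put $\tilde Y_t=y_{\nu_t}$. By (6) and (P), $\tilde Y\sim Y$. Unrolling the recursion for $D_n$ gives $\Pi\tilde Y=D_o$.

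Let $\rho$ be any adapted path with transition probabilities $q_j$ given $\mathcal F_t$. In the identity
$$A_j=\ell(\psi^*)+\psi^*_j+\varepsilon\log\sigma_j,$$
put $j=\rho_{t+1}$ and condition on $\mathcal F_t$. The middle term disappears because $\psi^*\in\Psi$. Taking expectations and summing over $t$ gives
$$\mathbb E\sum_{t=1}^Ty_{\rho_t}\cdot X_t=A_o+\varepsilon\sum_{t=1}^T\mathbb E\log\sigma_{\rho_t}.$$
For the path of $Y$, this yields $\langle X,Y\rangle\le A_o$. For $\rho=\nu$, each $-\mathbb E\log\sigma_{\nu_t}$ is an expected entropy, so it is at most $\log b$, where $b$ is the number of nodes. Hence $\langle X,\tilde Y\rangle\ge A_o-\varepsilon T\log b$. Take $\varepsilon$ small. ∎

**Proposition 6.** *$\Pi\mathcal V(X)=\operatorname{Grad}(X)$, and $\mathcal V(X)$ is a linear space.*

*Proof.* Let $(X,X+2V)$ be optimal and put $Y=X+V$. Approximate $Y$ in $H$ by processes with finitely valued information processes, and apply Lemma 5. We obtain $\tilde Y_n$ with
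$$[\tilde Y_n]\to[Y],\qquad\Pi\tilde Y_n\in\operatorname{Grad}(X),\qquad\liminf_n\langle X,\tilde Y_n\rangle\ge\langle X,Y\rangle.$$
By Lemma 2, a subsequence of $[X,\tilde Y_n]$ converges to some $[X,Y^*]$. Then $Y^*\sim Y$ and $(X,Y^*)$ is optimal. Lemma 3(i) gives $Y^*\sim_XY$. So $\Pi\tilde Y_n$ converges weakly to $\Pi Y^*=X+\Pi V$, which therefore lies in $\operatorname{Grad}(X)$.

The case $V=0$ gives $X\in\operatorname{Grad}(X)$, so $\Pi V\in\operatorname{Grad}(X)$. Scaling, closure and (5) give the first assertion.

Now let $V\in\mathcal V(X)$. Since $-\Pi V\in\operatorname{Grad}(X)\subset\mathcal V(X)$, the vector $S=V-\Pi V$ lies in $\mathcal V(X)$. It suffices to prove that $-S\in\mathcal V(X)$. By invariance, assume that $S$ is in standard form. By (3), $\int S^\theta d\theta=0$. For a ball $B\subset\mathbb S^T$ centred at $0$, this gives
$$-\frac1{|B|}\int_BS^\theta\,d\theta=\frac1{|B|}\int_{\mathbb S^T\setminus B}S^\theta\,d\theta\in\mathcal V(X).$$
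As $B$ shrinks, the left side tends to $-S$. ∎

This completes the proof of Theorem A(a).

## 5. Proof of Theorem A(b)–(d)

### Part (b)

The argument is a multi-period form of the locality principle in [3]. Given $\hat X_{\le t}$, the path $\hat X$ is independent of $\mathcal F_t$. So, for $K\in\Pi H$ and $V\in H$,
$$\mathbb E[K\cdot\Delta_tV\mid\mathcal F_t]=\mathbb E[K\cdot V\mid\mathcal F_t]-\mathbb E[K\cdot V\mid\mathcal F_t^-].$$
The measurability condition in (b) says that this vanishes. Define
$$\mathcal K_t=\{K\in\Pi H:\ \mathbb E[K\cdot\Delta_tV\mid\mathcal F_t]=0\text{ for all }V\in\mathcal V(X)\}.$$
The conditions in (b) are then necessary, by Proposition 6. We prove that they are sufficient.

By §2.2, $\Delta_t$ preserves $\mathcal V(X)$ and $\mathcal V(X)^\perp$. Elements of $\Delta_tH$ have standard forms $w(\hat X,U_{\le t})$ with $\int w\,du_t=0$.

*Claim.* If such an element $w(\hat X,U_{\le t})$ is orthogonal to $\mathcal V(X)$, then $w(\hat X,u)\in\mathcal K_t$ for almost every $u\in\mathbb S^t$.

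To prove this, let $s(\hat X,U_{\le t})\in\Delta_t\mathcal V(X)$ and put
$$c(\hat X_{\le t},u,u')=\mathbb E[w(\hat X,u)\cdot s(\hat X,u')\mid\hat X_{\le t}].$$
This integrable function has mean zero in $u_t$ and in $u'_t$. Obtain $q$ from $\frac14\operatorname{sign}c$ by centring first in $u_t$ and then in $u'_t$. Then $|q|\le1$, and $1+q$ is a probability density in $(u_t,u'_t)$ with uniform marginals.

Using fresh noise, construct adapted processes $R,R'$ as follows. For $r\ne t$, the pair $(R_r,R'_r)$ is uniform on $\mathbb S^2$ given $\mathcal F_r^-$. Given $\mathcal F_t^-$, the pair $(R_t,R'_t)$ has density
$$1+q\big(\hat X_{\le t},(R_{<t},\cdot),(R'_{<t},\cdot)\big).$$
Both $R$ and $R'$ are $X$-noises. By invariance of $\mathcal V(X)$ and of its orthogonal complement,
$$0=\langle w(\hat X,R_{\le t}),s(\hat X,R'_{\le t})\rangle=\mathbb E\iint c\,(1+q)\,du\,du'=\frac14\,\mathbb E\iint|c|\,du\,du'.$$
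Thus, for almost every $u$,
$$\mathbb E[w(\hat X,u)\cdot s(\hat X,U_{\le t})\mid\mathcal F_t]=0.$$
The functions $s$ lie in a separable $L^2$ space, so one null set of $u$ serves for all of them. For $K\in\Pi H$, the relation $\mathbb E[K\cdot S\mid\mathcal F_t]=0$ depends only on the $\sim_X$-class of $S$. The claim follows.

Now let $V$ satisfy the conditions in (b), and let $W\perp\mathcal V(X)$. By Lemma 1 and (2), we may assume that the pair $(V,W)$ is in standard form. By the claim, $\Delta_tW$ is an $L^2$-limit of finite sums of terms $\mathbf 1_A(U_{\le t})K$ with $K\in\mathcal K_t$. Each such term is orthogonal to $\Delta_tV$. Therefore
$$\langle V,W\rangle=\langle\Pi V,W\rangle+\sum_t\langle\Delta_tV,\Delta_tW\rangle=0.$$
Since $\mathcal V(X)$ is a closed linear space, $V\in\mathcal V(X)$.

### Part (c)

Proposition 6 gives $\mathcal V(X)=\operatorname{Grad}(X)\oplus\mathcal S(X)$. Adding an element of $\Pi H$ preserves $\sim_X$. Together with (2), this gives
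$$d_X^2(V,W)=\|\Pi V-\Pi W\|^2+d_X^2(V-\Pi V,W-\Pi W).$$
If $S\in\mathcal S(X)$ is in standard form, then $\int\langle V,S^\theta\rangle\,d\theta=0$ for every $V$. Some $\theta$ therefore has $\langle V,S^\theta\rangle\ge0$. Hence
$$d_X^2(V,S)\le\|V\|^2+\|S\|^2\qquad\text{for all }V\in\mathcal V(X),\ S\in\mathcal S(X).\tag{7}$$
This is the bound on angles.

### Part (d)

Condition 2 says that $\mathcal S(X)=0$, so it implies condition 1 by (c). If $\mathcal S(X)$ contains a unit vector, then by (7) no unit vector is at distance $2$ from it. This is impossible in a Hilbert space, so 1 implies 2.

Condition 3 says that $\mathcal N(X)\subset\Pi H$. By Proposition 6, this is equivalent to 2.

Assume 3, and let $Y\sim Y'$ both be nearest to $X$. Let $Y''$ equal $Y$ or $Y'$ according to a fresh $\mathcal F_1$-measurable fair coin. Then $Y''\sim Y$ is also nearest, so it is a function of $\hat X$. Thus
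$$Y''=\mathbb E[Y''\mid\hat X,Y,Y']=(Y+Y')/2,$$
which forces $Y=Y'$. This is 4.

Assume 4, and let $(X,Y)$ be optimal. Then the $\sim_X$-class of $Y$ is a single point, and (3) gives $Y=\Pi Y$. This is 3. ∎

## 6. Proof of Theorem B

Let $\gamma$ denote the standard Gaussian measure on $\mathbb R^d$ and also its density. Let $\mathcal D$ be the closed subspace of $L^2(\gamma;\mathbb R^d)$ consisting of gradients of $H^1_{\rm loc}$ functions. Truncation, cut-off and mollification show that $\nabla C_c^\infty$ is dense in $\mathcal D$. So $B\in\mathcal W$ means that each $B_t$, as a function of the past and of $G_t$, lies in $L^2(\mathcal F_{t-1})\otimes\mathcal D$.

**Lemma 7.** *If $\Phi$ is causal, $C^1$ and Lipschitz, and $X=\Phi(G)$, then $\Lambda\mathcal V(X)\subset\mathcal W$.*

*Proof.* It suffices to consider $B=\Lambda V$ with $V\in\mathcal N(X)$. Suppose that white noises $G^\varepsilon$ satisfy $(G^\varepsilon-G)/\varepsilon\to\xi$ in $H$ as $\varepsilon\to0$ from both sides. Then $\Phi(G^\varepsilon)\sim X$ and $(\Phi(G^\varepsilon)-X)/\varepsilon\to D\Phi(G)\xi$ in $H$. So (4) gives $\langle B,\xi\rangle=0$. We apply this to two families.

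First, fix $t$ and a coordinate $i$, and let $\mathcal C=\mathcal F_{t-1}\vee\sigma(G_t)$. The conditional quantile transform, randomised with fresh noise, gives an $\mathcal F_t$-measurable standard normal variable $Z$, independent of $\mathcal C$, such that $B_t^i$ is a nondecreasing function of $Z$ given $\mathcal C$.

Replacing $G_t^i$ by $G_t^i\cos\varepsilon+Z\sin\varepsilon$ gives a white noise. Hence $\mathbb E[B^i_tZ]=0$. A nondecreasing function of $Z$ has strictly positive covariance with $Z$ unless it is almost surely constant. So $B_t$ is $\mathcal C$-measurable.

Second, let $A\in\mathcal F_{t-1}$, and let $h\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ satisfy $\operatorname{div}(\gamma h)=0$. The flow of $h$ preserves $\gamma$. Applying it to $G_t$ on $A$ gives $\mathbb E[\mathbf 1_AB_t\cdot h(G_t)]=0$. By de Rham's theorem, a distribution that annihilates all compactly supported divergence-free fields is a gradient. So the orthogonal complement of these fields $h$ in $L^2(\gamma;\mathbb R^d)$ is $\mathcal D$. Hence $B_t\in L^2(\mathcal F_{t-1})\otimes\mathcal D$. ∎

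We turn to the reverse inclusion. By transfer, every $X'\sim X$ equals $\Phi(G')$ for some white noise $G'$. For $a\in L^\infty(\mathcal F_{t-1})$ we have $\mathbb E[a\varphi(G'_t)]=\mathbb E[a\varphi(G_t)]$. So for a finite sum $B$ of generators of $\mathcal W$, Taylor's formula gives
$$|\langle B,G'-G\rangle|\le C\|G'-G\|^2.\tag{8}$$

**The bi-Lipschitz case.** The diagonal blocks $\partial_t\Phi_t$ have uniformly bounded inverses. The equation $\Lambda V=B$ is solved backwards in $t$ by
$$V_t=\partial_t\Phi_t(G)^{-\top}\Big(B_t-\sum_{s>t}\mathbb E[\partial_t\Phi_s(G)^\top V_s\mid\mathcal F_t]\Big).\tag{9}$$
Thus $\Lambda$ is an isomorphism of $H$, and $\Lambda^{-1}$ sends bounded processes to bounded processes.

For $B$ as in (8), the process $V=\Lambda^{-1}B$ is bounded. Since $D\Phi$ is Lipschitz,
$$\langle V,\Phi(G')-\Phi(G)\rangle\le\langle B,G'-G\rangle+C\|G'-G\|^2\le C'\|\Phi(G')-\Phi(G)\|^2.$$
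So $V\in\mathcal N(X)$. Such $V$ are dense in $\Lambda^{-1}\mathcal W$.

**The affine case.** Write $\Phi(g)=m+\sum_tL_tg_t$, with block columns $L_t\in\mathbb R^{dT\times d}$. Then $(\Lambda V)_t=L_t^\top\mathbb E[V\mid\mathcal F_t]$. Let $P_t$ be the orthogonal projection onto $\operatorname{ran}L_t^\top$. The variables $G'_t-G_t$ are martingale differences, so for some $c>0$,
$$\|\Phi(G')-\Phi(G)\|^2=\sum_t\mathbb E|L_t(G'_t-G_t)|^2\ge c\sum_t\mathbb E|P_t(G'_t-G_t)|^2.$$

Suppose that $B=\Lambda V\in\mathcal W$. Then $B_t=P_tB_t$. A gradient with values in $\operatorname{ran}P_t$ is the gradient of a function of $P_tg$. Hence $B=\lim_kB^k$, where $B^k_t$ is a finite sum of terms $a\nabla(\varphi\circ P_t)(G_t)$ with $a\in L^\infty(\mathcal F_{t-1})$ and $\varphi\in C_c^\infty(\operatorname{ran}P_t)$. The argument for (8) and the last display give
$$|\langle B^k,G'-G\rangle|\le C_k\|\Phi(G')-\Phi(G)\|^2.$$

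Put $r^k=B^k-B$. With $+$ denoting the pseudoinverse, set
$$V^k=V+\sum_t(L_t^\top)^+\big(r^k_t-\mathbb E[r^k_t\mid\mathcal F_{t-1}]\big).$$
The range of $(L_t^\top)^+$ is $\operatorname{ran}L_t$, whose elements vanish before time $t$. So $V^k\in H$, and $V^k\to V$.

Since $L_t^\top(L_t^\top)^+=P_t$, the difference $(\Lambda V^k)_t-B^k_t$ is $\mathcal F_{t-1}$-measurable. It is therefore orthogonal to $G'_t-G_t$. Thus
$$\langle V^k,\Phi(G')-\Phi(G)\rangle=\langle B^k,G'-G\rangle,$$
and $V^k\in\mathcal N(X)$. Hence $V\in\mathcal V(X)$.

**Non-regularity.** Let $T\ge2$ and let $\eta$ be a fresh $\mathcal F_1$-measurable fair sign. Define $V$ as follows.

- In the bi-Lipschitz case, $V=\Lambda^{-1}(\eta G_Te_T)$. By (9), this equals $\eta\Lambda^{-1}(G_Te_T)$.
- In the affine case with $L_T\ne0$, $V=\eta L_TG_T$.
- In the affine case with $L_T=0$, $V=\eta G_Te_T$.

In each case $\Lambda V\in\mathcal W$, and $V$ is $\eta$ times a nonzero function of $G$. So $0\ne V\in\mathcal S(X)$. ∎

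## 7. Proof of Theorem C

As in Juillet's example [10], the mechanism is a failure of second-order smoothness. Here it must occur in a dense set of directions of an infinite-dimensional space of conditional laws. We arrange this with a lacunary series.

### Construction

For $1\le t<s\le T$, consider the maps
$$\zeta(g)=\chi(g_{t+1},\dots,g_{s-1})\,\nabla\varphi(g_s)\,e_s .$$
Here $\chi$ ranges over a countable subset of $C_c^\infty$ that is dense in Gaussian $L^2$, with $\chi=1$ if $s=t+1$. The field $\nabla\varphi$ ranges over a countable subset of $\nabla C_c^\infty$ that is dense in $\mathcal D$.

List the pairs $(t,\zeta)$ in a sequence $(t_k,\zeta_k)_{k\ge1}$ in which each pair occurs infinitely often. With $g_t^1$ the first coordinate of $g_t$, put
$$v_k(g)=a_k\cos(n_kg^1_{t_k})\,\zeta_k(g),\qquad a_k=\frac{\log n_k}{n_k^2},\qquad v=\sum_kv_k.$$
Choose increasing $n_k\ge2$ inductively, so large that
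$$\|v_k\|_{C^{1,k/(k+1)}}\le\frac{2^{-k}}3,\qquad\|v_k\|_\infty\le2^{-k}\min_{j<k}a_j,\qquad k\sum_{j<k}\|v_j\|_{C^2}\le\log n_k.\tag{10}$$
This is possible because $n^{\alpha-1}\log n\to0$ for $\alpha<1$. The map $v$ is bounded, causal and $\frac13$-Lipschitz, and it lies in $C^{1,\alpha}$ for every $\alpha<1$.

### The curve is a geodesic

Let $G'$ be a white noise, and put $V=v(G)$, $V'=v(G')$ and $D=G'-G$. For fixed $g_{<s}$, the time-$s$ component of $v$ is a $\frac13$-Lipschitz gradient in $g_s$. Conditioning on $\mathcal F_{s-1}$ and using Taylor's formula as in (8), we get
$$|\langle V,D\rangle|\le\tfrac16\|D\|^2,\qquad|\langle V',D\rangle|\le\tfrac16\|D\|^2.$$
Since $\|V'\|=\|V\|$,
$$\begin{aligned}\|(G'+V')-(G-V)\|^2&=4\|V\|^2+\|D\|^2+2\langle D,V+V'\rangle-\|V-V'\|^2\\&\ge4\|V\|^2+\big(1-\tfrac23-\tfrac19\big)\|D\|^2.\end{aligned}$$
Every process equivalent to $G+V$ has the form $G'+V'$. So $(G-V,G+V)$ is optimal, and the curve is a geodesic. Its midpoint $[G]$ is not regular, by Theorem B.

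### The other points are regular

Fix $0<|u|\le1$, and let $\Phi=\mathrm{id}+uv$ and $X=\Phi(G)$. The map $\Phi$ has a causal inverse. So $\Pi=\mathbb E[\,\cdot\mid G]$ and $\mathcal F_t^-=\mathcal F_{t-1}\vee\sigma(G_t)$.

*Step 1.* Let $(t,\zeta)$ be in the list. Let $b$ be $\mathcal F_t$-measurable with $|b|\le1$ and $\mathbb E[b\mid\mathcal F_t^-]=0$. We show that
$$\langle W,b\,\zeta(G)\rangle=0\qquad\text{for all }W\in\mathcal V(X).\tag{11}$$

It suffices to take $W\in\mathcal N(X)$. Let $k\to\infty$ through indices with $(t_k,\zeta_k)=(t,\zeta)$, and write $n=n_k$. Take independent fresh $\mathcal F_t$-measurable variables $Z$ and $R$, with $Z$ standard normal and $R$ uniform on $[0,1]$. Put
$$p=\tfrac12\big(1+b\cos(nG_t^1)\big),\qquad A=\{R\le p\}.$$
Since $\mathbb E[p\mid\mathcal F_t^-]=\frac12$, the event $A$ is independent of $\mathcal F_t^-\vee\sigma(Z)$.

On $A$, replace $G_t^1$ by $G_t^1\cos\frac1n+Z\sin\frac1n$. The result is a white noise $G'$ with $\|G'-G\|=O(1/n)$. Define
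$$Qf(g)=\mathbb E f\big(\dots,g_t^1\cos\tfrac1n+Z\sin\tfrac1n,\dots\big)-f(g).$$
By (4),
$$\mathbb E\big[p\,W\cdot Q\Phi(G)\big]=\langle W,\Phi(G')-\Phi(G)\rangle\le Cn^{-2}=o(a_k).\tag{12}$$

We expand $Q\Phi(G)$ in $L^2$. If the first two derivatives of $f$ are bounded by $M$, Taylor's formula gives $\|Qf(G)\|\le CMn^{-2}$. By the third condition in (10), $\mathrm{id}+u\sum_{j<k}v_j$ therefore contributes $o(a_k)$. By the second condition, $u\sum_{j>k}v_j$ also contributes $o(a_k)$. As $\zeta$ does not depend on $g_t$,
$$Qv_k(g)=a_k\Big[e^{-\frac12n^2\sin^2(1/n)}\cos\big(ng_t^1\cos\tfrac1n\big)-\cos(ng_t^1)\Big]\zeta(g).$$
Altogether, in $L^2$,
$$Q\Phi(G)=u\,a_k\,(e^{-1/2}-1)\cos(nG_t^1)\,\zeta(G)+o(a_k).$$

By the Riemann–Lebesgue lemma, $\mathbb E[h\cos(nG_t^1)]\to0$ for every integrable random variable $h$. Divide (12) by $a_k$ and use $\cos^2x=\frac12(1+\cos2x)$. In the limit,
$$\tfrac14u\,(e^{-1/2}-1)\,\langle W,b\,\zeta(G)\rangle\le0.$$
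Replacing $b$ by $-b$ proves (11).

*Step 2.* We show that the closed span of the processes $b\,\zeta(G)$ contains $(I-\Pi)\mathcal W$. For $a\in L^\infty(\mathcal F_{s-1})$,
$$(I-\Pi)\big(a\nabla\varphi(G_s)e_s\big)=\sum_{t=1}^{s-1}(\Delta_ta)\,\nabla\varphi(G_s)e_s.$$
The variable $\Pi_ta$ is an $L^2$-limit of finite sums of products $c\,\chi(G_{t+1},\dots,G_{s-1})$ with $c\in L^\infty(\mathcal F_t)$. Moreover, $\Delta_ta=\Delta_t\Pi_ta$ and
$$\Delta_t(c\chi)=\big(c-\mathbb E[c\mid\mathcal F_t^-]\big)\chi.$$
The assertion follows from the density of the chosen $\chi$ and $\nabla\varphi$.

*Step 3.* Let $S\in\mathcal S(X)$. By Lemma 7, $\Lambda S\in\mathcal W$. Multiplication by $D\Phi(G)$ preserves $\Pi H$, so its adjoint $\Lambda$ preserves $\ker\Pi$. Hence $\Lambda S\in(I-\Pi)\mathcal W$. Steps 1 and 2 give
$$0=\langle S,\Lambda S\rangle=\langle D\Phi(G)S,S\rangle\ge\tfrac23\|S\|^2.$$
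So $\mathcal S(X)=0$, and $X$ is regular.

Finally, the geodesic between the regular endpoints is unique, by Theorem A(d) and Lemma 3(ii). ∎
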